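\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem \ref{thm:landau}}
\newtheorem*{thmB}{Theorems \ref{thm:3d} and \ref{thm:4d}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Met}{\operatorname{Met}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Landau Singularities of Wick-rotated Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
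We prove a non-perturbative Landau criterion for field theories satisfying the Kontsevich--Segal axioms. A time-ordered correlator on $\R\times\Sigma$ is real analytic unless its points are the sources of a conserved stress tensor obeying the dominant energy condition. For conformal theories the tensor must also be traceless. We deduce that such conformal theories have no bulk-point singularity at any nondegenerate configuration in dimension 3, nor on an open set of configurations in dimension 4. This confirms, in these cases, a conjecture which Maldacena, Simmons-Duffin and Zhiboedov proved in dimension 2.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The correlators of a quantum field theory are analytic at distinct points in Euclidean signature. In Lorentzian signature they become singular on light cones and at certain other configurations, and one would like to know which ones. At each order of perturbation theory a singularity requires a \emph{Landau diagram} \cite[\S2]{MSZ}. This is a finite graph of null geodesic segments carrying momenta, which are conserved at every vertex other than the insertion points. That analysis says nothing about the exact correlator.

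The question is sharpest for a conformal theory on $\R\times S^{n-1}$ with a gravity dual. Perturbation theory in anti-de Sitter space produces a singularity of the $(n+2)$-point function when light rays from the insertion points can scatter at a single interior point \cite{GGP,MSZ}. Maldacena, Simmons-Duffin and Zhiboedov conjectured that these \emph{bulk-point singularities} are absent from the exact theory at configurations with no Landau diagram on the boundary. They established the following.

\begin{theorem}[{\cite[\S7 and \S3.3]{MSZ}}]
For $n=2$, the four-point function of a unitary conformal field theory is singular only on light cones. For $n=3$, there is no Landau diagram for the bulk-point configuration with two initial points at the poles and three generic final points on the equator.
\end{theorem}

The second statement concerns perturbation theory only. For $n=4$ they could not find any bulk-point configuration for which Landau diagrams are provably absent, and they posed this as a problem \cite[\S3.4]{MSZ}.

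Dodelson and Ooguri \cite{DO2} point out that the two-dimensional theorem has not been extended to higher dimensions, and that the Landau analysis does not cover non-perturbative effects. For $n\geq3$ the operator product expansion gives analyticity of four-point functions on part of the configuration space \cite{Qiao}. The related \emph{bulk-cone} singularities of two-point functions are treated non-perturbatively in \cite{ADK}. The expectation that analytic singularities in general are governed by classical scattering is discussed in \cite{SW}. We know of no earlier proof that exact $(n+2)$-point functions are regular at a bulk point for any $n\geq3$.

We work with the axioms of Kontsevich and Segal \cite{KS}, in which a field theory depends holomorphically on an \emph{allowable complex metric}. Our starting point is the complexified Moser argument of Wedeen \cite{W}, which builds on \cite[\S5]{KS}. A holomorphic function invariant under diffeomorphisms is also annihilated by \emph{complex} vector fields. For a complex density $\nu$ on a closed connected manifold, the only obstruction to solving
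\begin{equation}\label{eq:moser}
\Lie_\xi\nu=\dot\nu
\end{equation}
is the integral of $\dot\nu$. Wedeen concludes that a theory which sees only the density depends only on the total volume, and uses this to construct its Lorentzian limit.

For metrics, the analogue of (\ref{eq:moser}) is overdetermined. To reach a Lorentzian metric $g_L$, however, it is enough to solve an inequality. We ask for a real vector field $\xi$, vanishing at the insertion points, such that
\begin{equation}\label{eq:ineq}
g_L-i\delta\,\Lie_\xi g_L\quad\text{is allowable to first order in }\delta>0 .
\end{equation}
The imaginary flow of $\xi$ then moves the metric into the domain of holomorphy without moving the points or changing the correlator. The obstruction to (\ref{eq:ineq}) is a measure-valued stress tensor which obeys the dominant energy condition and is conserved away from the insertion points. We call it a \emph{Landau tensor}. Every Landau diagram defines a traceless one.

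\begin{thmA}
Let $\Sigma$ be a closed real analytic Riemannian manifold. A time-ordered correlator on $\R\times\Sigma$ is real analytic near every configuration that carries no Landau tensor. For a conformal correlator it suffices that there be no traceless Landau tensor.
\end{thmA}

This holds in any state prepared by a compact allowable geometry, including thermal states and the conformal vacuum. Reflection positivity is not needed. Our main application is the following.

\begin{thmB}
For $n=3$, no nondegenerate bulk-point configuration carries a traceless Landau tensor. For $n=4$, the same holds on a nonempty open set of nondegenerate bulk-point configurations. At these configurations there is no Landau diagram, and every conformal correlator is real analytic.
\end{thmB}

The statements about tensors and diagrams involve no field theory, and for $n=4$ they supply the configurations sought in \cite[\S3.4]{MSZ}. The statements about correlators assume the axioms and are proved for scalar fields. Some restriction is necessary in the geometric statements, because degenerate configurations and certain symmetric configurations with $n=4$ do carry Landau diagrams (Remark \ref{rem:sharp}). We do not decide the remaining bulk-point configurations for $n=4$, or any for $n\geq5$.

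The paper is organized as follows. Section \ref{sec:corr} isolates the two properties of correlators that we use and applies Moser's argument to them. Section \ref{sec:landau} introduces Landau tensors and proves Theorem \ref{thm:landau}. Section \ref{sec:bulk} solves (\ref{eq:ineq}), up to a conformal factor, by patching together conformal Killing fields. It ends with a regularity result for four-point functions in every dimension. Appendix \ref{app} states the two results from functional analysis that we quote.

\section{Correlators and Contours}\label{sec:corr}

\subsection{Correlators}
By \cite[Theorem 2.2]{KS}, a complex quadratic form on a real vector space of dimension $n$ is \emph{allowable} if and only if in some real basis it equals $\sum\lambda_\alpha y_\alpha^2$ with
\begin{equation}\label{eq:allowable}
\lambda_\alpha\in\C\setminus\R_{\leq0},\qquad\sum_\alpha|\arg\lambda_\alpha|<\pi .
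\end{equation}
This is an open condition. Let $M$ be a closed manifold of dimension $n\geq2$. The allowable metrics form an open subset $\Met_\C(M)$ of the Fr\'echet space of smooth complex symmetric 2-tensors.

A function on an open subset of a Fr\'echet space is \emph{holomorphic} if it is holomorphic along every holomorphic curve. It is then smooth with complex linear derivative (Proposition \ref{prop:KM}). We write $\Conf_k(M)$ for the space of $k$-tuples $x=(x_a)$ of distinct points.

\begin{definition}\label{def:corr}
A \emph{correlator} on $M$ is a function $F:\Met_\C(M)\times\Conf_k(M)\to\C$ such that
\begin{enumerate}
\item $F(g;x)$ is holomorphic in $g$ for each $x$;
\item $F(\varphi^*g;x)=F(g;\varphi(x))$ for every diffeomorphism $\varphi$ isotopic to the identity.
\end{enumerate}
\end{definition}

\begin{example}
Let $Z$ be a field theory in the sense of \cite{KS} (see \cite[\S2]{W} for a detailed formulation). The observables at a point form the inverse limit of the spaces $\hat E_{\partial D}$ attached to the boundaries of discs $D$ around it. By a \emph{scalar field} we mean a choice of observable for each pointed germ of an allowable metric, which is natural under isometries and whose components in the spaces $\hat E_{\partial D}$ depend holomorphically on the metric.

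Given $k$ scalar fields, remove disjoint discs around the $x_a$ and apply $Z$ of the remaining bordism to the tensor product of the components. By functoriality the resulting number $F(g;x)$ does not depend on the discs. Holomorphicity of $Z$ gives (1) and naturality gives (2).
\end{example}

\begin{definition}\label{def:conformal}
A correlator is \emph{conformal} if there are numbers $\Delta_a$ and a holomorphic, diffeomorphism invariant function $A$ on $\Met_\C(M)\times C^\infty(M;\C)$ such that
\begin{equation}
\begin{split}
F(e^{2\omega}g;x)&=\exp\Big(A(g,\omega)-\sum_a\Delta_a\omega(x_a)\Big)F(g;x),\\
A(g,\omega+\sigma)&=A(g,\omega)+A(e^{2\omega}g,\sigma)
\end{split}
\end{equation}
for all real $\omega$ and complex $\sigma$.
\end{definition}

This is the usual transformation law of primary fields. The function $A$ is the integrated Weyl anomaly and may be zero. For conformal $F$ and complex $\sigma$ we set
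\begin{equation}
\hat F(g,\sigma;x):=\exp\Big(A(g,\sigma)-\sum_a\Delta_a\sigma(x_a)\Big)F(g;x).
\end{equation}
This function is holomorphic in $(g,\sigma)$ and diffeomorphism invariant. For real $\omega$ it satisfies
\begin{equation}\label{eq:weyl}
\hat F(e^{2\omega}g,\sigma-\omega;x)=\hat F(g,\sigma;x).
\end{equation}
We treat general and conformal correlators together. \emph{In the general case all functions $\sigma$ and $\omega$ below are zero, and $\hat F(g,0;x):=F(g;x)$.}

\subsection{Moser's Argument for Contours}
Let $(\Sigma,h)$ be a closed real analytic Riemannian manifold of dimension $n-1$, and let $\Sigma_\C$ be a complexification to which $h$ extends holomorphically. Set
\begin{equation}
N:=\R\times\Sigma,\qquad g_L:=-dt^2+h,\qquad N_\C:=\C\times\Sigma_\C ,
\end{equation}
and let $G$ be the holomorphic extension of $g_L$ to $N_\C$.

Fix $g_0\in\Met_\C(M)$ and an open subset of $(M,g_0)$ isometric to a Riemannian cylinder $((-\ell,\ell)\times\Sigma,\,d\tau^2+h)$. These data specify the state. A product $S^1\times\Sigma$ gives a thermal state. For a conformal theory with $\Sigma=S^{n-1}$, a conformally round sphere with a cylindrical neck gives the vacuum.

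We identify the cylinder with $N$ by $\tau=\ell\tanh t$. Then $g_0=f_0^*G$ on $N$, where $f_0(t,y):=(-i\ell\tanh t,\,y)$.

\begin{definition}
A \emph{contour} is a pair $\gamma=(f,\sigma)$ of smooth maps $f:N\to N_\C$ and $\sigma:N\to\C$, equal to $(f_0,0)$ outside a compact set, such that
\begin{equation}
g_\gamma:=e^{-2\sigma}f^*G
\end{equation}
is allowable. We extend $(g_\gamma,\sigma)$ to $M$ by $(g_0,0)$ and put $F[\gamma;x]:=\hat F(g_\gamma,\sigma;x)$. A \emph{family} of contours depends smoothly on finitely many real parameters and equals $(f_0,0)$ outside a fixed compact set.
\end{definition}

We will use the following identity. If $f_\lambda:N\to N_\C$ is any smooth path of maps, and $\dot f=df(\zeta)$ for a complex vector field $\zeta$ on $N$, then
\begin{equation}\label{eq:lie}
\tfrac{d}{d\lambda}f_\lambda^*G=\Lie_\zeta(f^*G).
\end{equation}
Indeed, in holomorphic coordinates on $N_\C$ we have $\dot f^A=\zeta f^A$. Since $G_{AB}$ is holomorphic, the $\lambda$-derivative of $G_{AB}\circ f$ is $\zeta(G_{AB}\circ f)$. The Leibniz rule applied to $(G_{AB}\circ f)\,df^Adf^B$ gives (\ref{eq:lie}).

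For the rest of this subsection we fix $x\in\Conf_k(N)$.

\begin{lemma}\label{lem:moser}
If $\gamma_\lambda=(f_\lambda,\sigma_\lambda)$ is a path of contours with $f_\lambda(x)\in N_\C^k$ constant, then $F[\gamma_\lambda;x]$ is constant.
\end{lemma}
\begin{proof}
Fix $\lambda$ and write $g=g_{\gamma_\lambda}$. Differentiating diffeomorphism invariance and (\ref{eq:weyl}) gives
\begin{equation}\label{eq:ward}
d\hat F(\Lie_\zeta g+2\omega g,\ \zeta\sigma-\omega)=0
\end{equation}
for real functions $\omega$ and real vector fields $\zeta$ vanishing at the $x_a$. Since $d\hat F$ is complex linear, (\ref{eq:ward}) also holds for complex $\omega$ and $\zeta$.

As $g$ is nondegenerate, $df:TN\otimes\C\to f^*T^{1,0}N_\C$ is an isomorphism. Hence $\dot f=df(\zeta)$ for a unique complex vector field $\zeta$, which has compact support and vanishes at the $x_a$. By (\ref{eq:lie}),
\begin{equation}
\dot g=\Lie_\zeta g+2(\zeta\sigma-\dot\sigma)g .
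\end{equation}
So $(\dot g,\dot\sigma)$ is the vector in (\ref{eq:ward}) with $\omega=\zeta\sigma-\dot\sigma$.
\end{proof}

The next proposition adapts the continuation of correlators along submanifolds of complex Minkowski space described in \cite[\S5]{KS}.

\begin{proposition}\label{prop:germ}
Each contour $\gamma=(f,\sigma)$ determines a germ $W_\gamma$ of a holomorphic function at $f(x)\in N_\C^k$ with the following properties. For every family $\gamma_\lambda$ with $\gamma_{\lambda_0}=\gamma$ and all $\lambda$ near $\lambda_0$,
\begin{enumerate}
\item $F[\gamma_\lambda;x]=W_\gamma(f_\lambda(x))$;
\item $W_{\gamma_\lambda}$ is the germ of $W_\gamma$ at $f_\lambda(x)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose holomorphic charts around the points $f(x_a)$. Choose functions $\beta_a$ on $N$ with $\beta_a(x_a)=1$, whose supports are compact, disjoint, and mapped by $f$ into the charts. For $z$ near $f(x)$, set
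\begin{equation}
f_{\lambda,z}:=f_\lambda+\beta_a\cdot\big(z_a-f_\lambda(x_a)\big)
\end{equation}
on the support of $\beta_a$, using the chart, and $f_{\lambda,z}:=f_\lambda$ elsewhere. Then $f_{\lambda,z}(x)=z$.

Allowability is open, so $(f_{\lambda,z},\sigma_\lambda)$ is a contour for $(\lambda,z)$ in a product of balls around $(\lambda_0,f(x))$. The function $F[(f_{\lambda,z},\sigma_\lambda);x]$ is holomorphic in $z$, because the metric is. It is independent of $\lambda$ by Lemma \ref{lem:moser}. Call it $W_\gamma(z)$. Setting $\lambda=\lambda_0$ shows that it does not depend on the family, and setting $z=f_\lambda(x)$ gives (1).

Property (1) for the family $z\mapsto(f_{\lambda_0,z},\sigma)$ determines the germ, which is therefore independent of the charts and of the $\beta_a$. Using the same charts and $\beta_a$ for $\gamma_\lambda$ gives (2).
\end{proof}

\subsection{The Lorentzian Limit}
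For $0<\theta\leq\pi/2$ let $r_\theta(t,y):=(e^{-i\theta}t,y)$. Let $x_a=(t_a,y_a)$ satisfy $|t_a|<s$, where $s\sin\theta<\ell$. Choose a smooth $c:\R\to\C$ with
\begin{equation}\label{eq:straight}
\Im c'<0,\qquad c(t)=e^{-i\theta}t\ \text{ for }|t|\leq s,\qquad c(t)=-i\ell\tanh t\ \text{ for }|t|\gg0 .
\end{equation}
The metric $-(c')^2dt^2+h$ satisfies (\ref{eq:allowable}), so $\gamma_c:=(c\times\mathrm{id},0)$ is a contour. Define
\begin{equation}
W_\theta(x):=F[\gamma_c;x].
\end{equation}
Lemma \ref{lem:moser}, applied to the straight line between two choices of $c$, shows that this is well defined.

The function $W_{\pi/2}$ is the Euclidean correlator, and $W_\theta$ is its continuation to the Euclidean times $ie^{-i\theta}t_a$. The \emph{time-ordered correlator} is the limit of $W_\theta$ as $\theta\to0$. This is Feynman's prescription $t\mapsto t(1-i0)$.

\begin{lemma}\label{lem:analytic}
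Near $x$ we have $W_\theta=W_{\gamma_c}\circ r_\theta$. In particular $W_\theta$ is real analytic.
\end{lemma}
\begin{proof}
For $x'$ near $x$, choose diffeomorphisms $\varphi_{x'}$ of $N$, smooth in $x'$ and supported in a fixed compact set, with $\varphi_{x'}(x)=x'$ and $\varphi_x=\mathrm{id}$. Then $W_\theta(x')=F[((c\times\mathrm{id})\circ\varphi_{x'},0);x]$. Apply Proposition \ref{prop:germ}(1).
\end{proof}

\begin{definition}
$F$ is \emph{regular at} $x\in\Conf_k(N)$ if there are a holomorphic function $W$ near $x$ in $N_\C^k$ and a neighborhood $U$ of $x$ in $\Conf_k(N)$ such that $W_\theta=W\circ r_\theta$ on $U$ for all small $\theta>0$.
\end{definition}

In this case the limit $\theta\to0$ exists uniformly near $x$, and the time-ordered correlator is the real analytic function $W|_U$.

\section{Landau Tensors}\label{sec:landau}

\subsection{Definitions and Properties}
Let $g$ be a Lorentzian form on a real vector space $V$. We count zero as both future and past causal. Define
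\begin{equation}
\begin{split}
\mathcal D_g&:=\{T\in\operatorname{Sym}^2V : T(\alpha,\beta)\geq0\text{ for all future causal covectors }\alpha,\beta\},\\
\mathcal C_g&:=\{B\in\operatorname{Sym}^2V^* : \langle T,B\rangle>0\text{ for all nonzero }T\in\mathcal D_g\}.
\end{split}
\end{equation}
Membership in $\mathcal D_g$ is the \emph{dominant energy condition}. Both cones depend only on the conformal class of $g$, and neither depends on the time orientation.

In an orthonormal frame, pairing with $dt$ and $dt\pm dy_\alpha$ shows that every component of $T\in\mathcal D_g$ is bounded in absolute value by $T^{00}$. Hence $\mathcal C_g$ is an open convex cone containing $dt^2$. Since orthonormal frames can be chosen locally continuously in $g$, the set of pairs $(g,B)$ with $B\in\mathcal C_g$ is open. The following lemma is the linearization of (\ref{eq:allowable}).

\begin{lemma}\label{lem:wedge}
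For every compact set of pairs $(g,B)$ with $B\in\mathcal C_g$, there is $\varepsilon_0>0$ such that $g+i\varepsilon B$ is allowable for all these pairs and all $0<\varepsilon<\varepsilon_0$.
\end{lemma}
\begin{proof}
If $u\neq0$ is causal then $u\otimes u\in\mathcal D_g$, so $B(u,u)>0$. Thus $B(u,u)$ attains a minimum on the hyperboloid $g(u,u)=-1$, say at $e_0$, and $B(e_0,e_0^\perp)=0$. Diagonalizing $B$ on $e_0^\perp$ gives a basis in which
\begin{equation}
g=\operatorname{diag}(-1,1,\dots,1),\qquad B=\operatorname{diag}(b_0,\dots,b_{n-1}).
\end{equation}
All the tensors $\operatorname{diag}(1,\pm1,\dots,\pm1)$ lie in $\mathcal D_g$ by the Cauchy--Schwarz inequality. Hence $m:=b_0-\sum_{\alpha\geq1}|b_\alpha|>0$.

The eigenvalues of $g^{-1}B$ are $-b_0,b_1,\dots,b_{n-1}$ and $b_0$ is the spectral radius, so $b_0$ and $m$ are continuous in $(g,B)$. For $g+i\varepsilon B$ the sum in (\ref{eq:allowable}) equals
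\begin{equation}
\pi-\arctan(\varepsilon b_0)+\sum_{\alpha\geq1}\arctan(\varepsilon|b_\alpha|)\ \leq\ \pi-\varepsilon m+\tfrac13\varepsilon^3b_0^3 .
\end{equation}
This is less than $\pi$ for small $\varepsilon$, uniformly on the compact set.
\end{proof}

We write $\mathcal D$ and $\mathcal C$ for the cones of $g_L$ at the points of $N$.

\begin{definition}
A \emph{Landau tensor} at $x\in\Conf_k(N)$ consists of a nonzero finite positive measure $\mu$ on $N$ with compact support, and a bounded Borel tensor field $T$ with values in $\mathcal D\setminus\{0\}$, such that
\begin{equation}\label{eq:conserved}
\int\langle T,\Lie_\xi g_L\rangle\,d\mu=0
\end{equation}
for every smooth vector field $\xi$ vanishing at the $x_a$. It is \emph{traceless} if $\langle T,g_L\rangle=0$ almost everywhere.
\end{definition}

Equation (\ref{eq:conserved}) says that the divergence of $T\mu$ has the form $\sum_a p_a\delta_{x_a}$ for some vectors $p_a$.

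\begin{example}\label{ex:diagram}
Given a Landau diagram, parametrize each segment affinely so that its velocity $v$ is its momentum, and sum the measures $v\otimes v\,ds$. Each segment contributes to (\ref{eq:conserved}) the difference of $2g_L(v,\xi)$ between its ends. These terms cancel at the internal vertices and vanish at the $x_a$. We obtain a traceless Landau tensor.

A timelike geodesic joining two of the $x_a$ gives in the same way a Landau tensor which is not traceless.
\end{example}

\begin{definition}
A real vector field $\xi$ on $N$ is a \emph{Wick field} on a subset of $N$ if $-\Lie_\xi g_L\in\mathcal C$ there. It is a \emph{conformal Wick field} if $-\Lie_\xi g_L+2\omega g_L\in\mathcal C$ there for some smooth real function $\omega$.
\end{definition}

The generator $t\partial_t$ of the usual Wick rotation is a Wick field on $N$, since $-\Lie_{t\partial_t}g_L=2dt^2$. The following duality plays the role that Farkas' lemma plays for a single Feynman graph in \cite[\S2.2]{MSZ}. Set $N_s:=[-s,s]\times\Sigma$.

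\begin{proposition}\label{prop:duality}
Let $x\in\Conf_k(N)$.
\begin{enumerate}
\item If there is no (traceless) Landau tensor at $x$, then for every $s>0$ there is a (conformal) Wick field on $N_s$ vanishing at the $x_a$.
\item If there is a (conformal) Wick field on $N$ vanishing at the $x_a$, then there is no (traceless) Landau tensor at $x$ or at any nearby configuration.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) In the Banach space of continuous symmetric 2-tensors on $N_s$, the sections of $\mathcal C$ form an open convex set. The tensors $-\Lie_\xi g_L+2\omega g_L$, with $\xi$ vanishing at the $x_a$, form a subspace. Suppose these sets are disjoint. By Proposition \ref{prop:HB}, some continuous functional is positive on the first and zero on the second. By the Riesz theorem it has the form $B\mapsto\int\langle T,B\rangle d\mu$, with $\mu\neq0$ and $T$ of unit length for an auxiliary Riemannian metric.

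Let $\alpha,\beta$ be continuous future causal 1-forms and let $\phi\geq0$ be continuous. Then $\phi\,\alpha\beta+\varepsilon\,dt^2$ is a section of $\mathcal C$ for all $\varepsilon>0$, so $T(\alpha,\beta)\geq0$ almost everywhere. Taking a countable dense set of pairs $(\alpha,\beta)$ shows that $T\in\mathcal D$ almost everywhere. Vanishing on the subspace gives (\ref{eq:conserved}), and in the conformal case also tracelessness. This contradicts the hypothesis.

(2) The integral of $\langle T,-\Lie_\xi g_L+2\omega g_L\rangle$ would be both positive and zero. For $x'$ near $x$, a $C^1$-small compactly supported change of $\xi$ vanishes at $x'$ and is still a (conformal) Wick field.
\end{proof}

\subsection{The Regularity Theorem}

\begin{theorem}\label{thm:landau}
A correlator is regular at every $x\in\Conf_k(N)$ at which there is no Landau tensor. A conformal correlator is regular at every $x$ at which there is no traceless Landau tensor.
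\end{theorem}
\begin{proof}
Choose $s>\max|t_a|$. Proposition \ref{prop:duality} gives $\xi$ vanishing at the $x_a$, and $\omega$, with
\begin{equation}
B:=-\Lie_\xi g_L+2\omega g_L\in\mathcal C\quad\text{on }N_s .
\end{equation}
We may assume that $\xi$ and $\omega$ have compact support. We will join the usual Wick rotation to the imaginary flow of $\xi$ by a two-parameter family of contours.

Choose a smooth $c_0:\R\to\C$, equal to $-i\ell\tanh t$ for large $|t|$, such that
\begin{equation}
\Re c_0=t\ \text{ for }|t|\leq s+1,\qquad\Im c_0=0\ \text{ for }|t|\leq s,\qquad\Im c_0'<0\ \text{ for }|t|>s .
\end{equation}
Choose a real $\kappa\in C_c^\infty(\R)$ with $\kappa(t)=t$ for $|t|\leq s+1$, and set $c_\theta:=c_0+(e^{-i\theta}-1)\kappa$. For small $\theta>0$, the curve $c_\theta$ satisfies (\ref{eq:straight}).

Write $\xi=\xi^0\partial_t+\xi^\Sigma$. The exponential map of $h$ is real analytic, so it extends holomorphically to small complex tangent vectors. For small $(\theta,\delta)$ define
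\begin{equation}
f_{\theta,\delta}(t,y):=\big(c_\theta(t)-i\delta\xi^0,\ \exp_y(-i\delta\xi^\Sigma)\big),\qquad\gamma_{\theta,\delta}:=(f_{\theta,\delta},-i\delta\omega),
\end{equation}
and put $g_{\theta,\delta}:=e^{2i\delta\omega}f_{\theta,\delta}^*G$. Since $\xi$ vanishes at the $x_a$,
\begin{equation}\label{eq:points}
f_{\theta,\delta}(x)=r_\theta(x).
\end{equation}

\emph{Claim. For some $\delta_0>0$, $\gamma_{\theta,\delta}$ is a contour whenever $(\theta,\delta)\in[0,\delta_0]^2\setminus\{0\}$.}

On $N_{s+1}$, Taylor's formula gives
\begin{equation}\label{eq:im}
\Im g_{\theta,\delta}=\nu(t)\,dt^2+\theta B_1+\delta B_2 .
\end{equation}
Here $\nu=-2\Im c_0'$ is nonnegative and vanishes for $|t|\leq s$, and $B_1,B_2$ are continuous in $(\theta,\delta,t,y)$. On $N_s$ the map $f_{0,0}$ is the inclusion. Applying (\ref{eq:lie}) with $\zeta=-it\partial_t$ and with $\zeta=-i\xi$, we find that at $\theta=\delta=0$
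\begin{equation}
\Re g_{0,0}=g_L,\qquad B_1=2dt^2,\qquad B_2=B\qquad\text{on }N_s .
\end{equation}

By openness there are $s'\in(s,s+1)$ and $\delta_0>0$ such that, on $N_{s'}$ and for $\theta,\delta\in[0,\delta_0]$, the form $\Re g_{\theta,\delta}$ is Lorentzian and its cone $\mathcal C$ contains $dt^2$, $B_1$ and $B_2$. Apply Lemma \ref{lem:wedge}, in finitely many local frames, to the compact set of pairs consisting of $\Re g_{\theta,\delta}$ and a convex combination of these three forms. Then shrink $s'$ and $\delta_0$ until $\nu+2\delta_0<\varepsilon_0$ on $N_{s'}$. By (\ref{eq:im}), $g_{\theta,\delta}$ is allowable on $N_{s'}$ when $\theta+\delta>0$.

For $|t|\geq s'$ the metric $g_{0,0}$ is already allowable, and $g_{\theta,\delta}$ differs from it only on a fixed compact set. Shrinking $\delta_0$ once more proves the claim.

By the claim, $\gamma_{0,\delta_0}$ is a contour through the real configuration $x$. Let $W$ be a holomorphic function near $x$ representing its germ. By Proposition \ref{prop:germ}(2), for small $\theta>0$ the germ attached to $\gamma_{\theta,\delta_0}$ is the germ of $W$ at $r_\theta(x)$.

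Fix such a $\theta$. By (\ref{eq:points}) and the same proposition, the germ attached to $\gamma_{\theta,\delta}$ is locally constant in $\delta\in[0,\delta_0]$, hence constant. Since $\gamma_{\theta,0}=\gamma_{c_\theta}$, Lemma \ref{lem:analytic} gives $W_\theta=W\circ r_\theta$ near $x$.

Finally, choose a connected neighborhood $U$ of $x$ on which both sides are defined for all small $\theta$. Both sides are real analytic, so they agree on all of $U$.
\end{proof}

\section{Bulk-point Configurations}\label{sec:bulk}

\subsection{Preliminaries on the Cylinder}
From now on $\Sigma$ is the unit sphere $S^{n-1}\subset\R^n$. On $\R^{1,n}$ we use the product $v\cdot w=-v^0w^0+\langle\vec v,\vec w\rangle$. We write $v\leq w$ if $w-v$ is future causal, and we order vector fields on $N$ in the same way pointwise.

Let $X(t,y):=(\sin t,y)\in\R^{1,n}$. For $w\in\R^{1,n}$ put $p(y):=\langle\vec w,y\rangle$ and
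\begin{equation}
V_w:=(w^0-p\sin t)\,\partial_t+\cos t\,\nabla p .
\end{equation}
On the sphere, $\operatorname{Hess}p=-p\,h$ and $|\nabla p|^2=|\vec w|^2-p^2$. It follows that
\begin{equation}\label{eq:V}
\Lie_{V_w}g_L=-2p\cos t\ g_L,\qquad-g_L(V_w,V_w)=(w\cdot X)^2-(w\cdot w)\cos^2t .
\end{equation}
So $w\mapsto V_w$ is a linear, order-preserving map to conformal Killing fields.

For $|t|<\pi/2$ set $Y:=X/\cos t$. The gradient of $w\cdot Y$ is $V_w/\cos^2t$. Therefore:
\begin{equation}\label{eq:monotone}
\begin{gathered}
\text{if $w$ is future timelike, then $-w\cdot Y$ is}\\
\text{strictly increasing along future causal curves.}
\end{gathered}
\end{equation}

Light rays through the center of anti-de Sitter space meet its boundary $N$ at the times $\pm\pi/2$. This leads to the following definition \cite[\S3.1]{MSZ}.

\begin{definition}
Partition $\{1,\dots,n+2\}$ into sets $\In$ and $\Out$. Let $v_a\in S^{n-1}$ be such that the null vectors $K_a:=(1,v_a)$ satisfy
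\begin{equation}\label{eq:momentum}
\sum_{i\in\In}E_iK_i=\sum_{j\in\Out}E_jK_j
\end{equation}
for some numbers $E_a>0$. Suppose that the points
\begin{equation}\label{eq:standard}
x_i:=(-\pi/2,-v_i)\quad(i\in\In),\qquad x_j:=(\pi/2,v_j)\quad(j\in\Out)
\end{equation}
are distinct. Then $x$, and any image of $x$ under a conformal diffeomorphism of $N$, is a \emph{bulk-point configuration}. It is \emph{nondegenerate} if the $K_a$ span $\R^{1,n}$.
\end{definition}

Conformal diffeomorphisms take conformal Wick fields on $N$ to conformal Wick fields. We may therefore restrict to configurations of the form (\ref{eq:standard}).

Assume that $x$ is nondegenerate. Then (\ref{eq:momentum}) is the only linear relation among the $K_a$, so any $n+1$ of them are independent. In particular they are distinct. A sum of non-parallel future null vectors is timelike, so $\In$ and $\Out$ each have at least two elements.

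Let $J^\pm$ denote the causal future and past in $N$. For $i\in\In$ and $j\in\Out$ put
\begin{equation}
J_i:=J^+(x_i),\quad u_i(w):=-K_i\cdot w,\qquad J_j:=J^-(x_j),\quad u_j(w):=K_j\cdot w .
\end{equation}
Comparing spherical distance with elapsed time shows that on $N_{\pi/2}$ the set $J_a$ is given by $u_a(X)\geq0$.

\begin{lemma}\label{lem:empty}
The intersection of all the sets $J_a$ is empty.
\end{lemma}
\begin{proof}
A common point lies in $N_{\pi/2}$. By (\ref{eq:momentum}) we have $\sum_aE_au_a=0$, so every $u_a(X)$ vanishes at that point. Nondegeneracy gives $X=0$, which is impossible.
\end{proof}

\subsection{Patching Conformal Killing Fields}
A \emph{future set} is a set $U=J^+(C)$ with $C$ compact and nonempty. \emph{Past sets} are defined in the same way. For $r>0$ let $U^r$ be the translate of $U$ by time $r$, towards the past for a future set and towards the future for a past set. These sets are closed neighborhoods of $U$ which decrease to $U$.

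An intersection of finitely many such sets, including at least one of each kind, is compact. Hence if it lies in an open set, possibly empty, then so does the intersection of the sets $U^r$ for small $r$.

An \emph{$r$-cutoff} for $U$ is a smooth function $\chi:N\to[0,1]$ which equals $1$ on $U^r$ and $0$ outside $U^{2r}$, and whose differential is future causal for a future set and past causal for a past set. Cutoffs exist. A future set has the form $\{t\geq\psi(y)\}$ with $\psi$ a 1-Lipschitz function. Convolution on $SO(n)$ gives a smooth 1-Lipschitz $\tilde\psi$ within $r/4$ of $\psi$. We take for $\chi$ a nondecreasing function of $t-\tilde\psi$ which rises from $0$ to $1$ on $[-7r/4,-5r/4]$. Past sets are treated by time reversal.

Given finitely many future and past sets $U_b$ with cutoffs $\chi_b$, and a set $S$ of indices, put
\begin{equation}
\chi_S:=\prod_{b\in S}\chi_b\prod_{b\notin S}(1-\chi_b).
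\end{equation}
These functions form a partition of unity. We call $S$ a \emph{pattern} if $\chi_S$ is not identically zero. We write $S\preceq S'$ if $S'$ is obtained from $S$ by adding indices of future sets and deleting indices of past sets.

\begin{lemma}\label{lem:patch}
Let $S\mapsto V_S$ be an order-preserving map from patterns to conformal Killing fields. Then for every $\varepsilon>0$,
\begin{equation}
\xi:=\sum_S\chi_SV_S+\varepsilon\,t\partial_t
\end{equation}
is a conformal Wick field on $N$.
\end{lemma}
\begin{proof}
Put $V_S:=0$ when $S$ is not a pattern. Write $\Lie_{V_S}g_L=2\omega_Sg_L$ and $\omega:=\sum\chi_S\omega_S$. Let $\chi_S^b$ be the product $\chi_S$ with the factor for $b$ omitted. Then
\begin{equation}
-\Lie_\xi g_L+2\omega g_L=2\varepsilon\,dt^2-2\sum_bd\chi_b\,D_b^\flat,\qquad D_b:=\sum_{S\not\ni b}\chi_S^b\,(V_{S\cup\{b\}}-V_S),
\end{equation}
where $D_b^\flat=g_L(D_b,\cdot)$ and the product of 1-forms is symmetric.

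Consider a point where $d\chi_b\neq0$. There $0<\chi_b<1$, so $\chi_S^b\neq0$ implies that both $S$ and $S\cup\{b\}$ are patterns. If $U_b$ is a future set, $D_b$ is therefore future causal, and $d\chi_b$ and $-D_b^\flat$ are future causal covectors. If $U_b$ is a past set, both covectors are past causal. In either case $-d\chi_b\,D_b^\flat$ pairs nonnegatively with $\mathcal D$. Since $dt^2\in\mathcal C$, the sum lies in $\mathcal C$.
\end{proof}

Now let $x$ be a nondegenerate bulk-point configuration. Two distinct points at the same time are not causally related. So we may take $r$ small enough that $x_a\notin J_b^{2r}$ whenever $a\neq b$ are both in $\In$ or both in $\Out$.

We use the sets $J_a$ with $r$-cutoffs, possibly together with further future sets and their cutoffs. A pattern is then a triple $S=(I,O,L)$, where $I\subset\In$, $O\subset\Out$, and $L$ consists of the further indices. We call $S$ \emph{inner} if $|I|\geq2$ and $|O|\geq2$. Inner patterns describe the places where collisions can occur. The corresponding region is analogous to the boundary scattering region of \cite{MPS}.

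\begin{proposition}\label{prop:inner}
Suppose there is an order-preserving map $q$ from the inner patterns to $\R^{1,n}$ such that
\begin{equation}\label{eq:positive}
u_a(q(I,O,L))>0\quad\text{for all }a\in I\cup O .
\end{equation}
Then there is a conformal Wick field on $N$ vanishing at the $x_a$.
\end{proposition}
\begin{proof}
Choose $\eta>0$ smaller than all the numbers (\ref{eq:positive}). Let $e_0:=(1,0)$, and for $i\in\In$ and $j\in\Out$ set
\begin{equation}
Q_i:=\eta e_0-RK_i,\qquad Q_j:=-\eta e_0+RK_j .
\end{equation}
Let $S=(I,O,L)$ be inner, with $i\in I$ and $j\in O$. As $R\to\infty$, the squares of $q(S)-Q_i$ and $Q_j-q(S)$ are $-2R(u_a(q(S))-\eta)+O(1)$, with $a=i$ and $a=j$ respectively. Their time components are $R+O(1)$. Also $K_i+K_j$ is timelike for all $i\in\In$ and $j\in\Out$. So for large $R$,
\begin{equation}\label{eq:Q}
Q_i\leq q(S)\leq Q_j\quad(i\in I,\ j\in O),\qquad Q_i\leq Q_j\quad(i\in\In,\ j\in\Out).
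\end{equation}

Choose $R'$ so large that all these vectors lie between $-R'e_0$ and $R'e_0$. Extend $q$ to all patterns by
\begin{equation}\label{eq:table}
\tilde q(I,O,L):=\begin{cases}
-R'e_0&I=\emptyset,\ |O|\geq2\\
Q_i&I=\{i\},\ |O|\geq2\\
q(I,O,L)&|I|\geq2,\ |O|\geq2\\
Q_j&O=\{j\}\\
R'e_0&O=\emptyset .
\end{cases}
\end{equation}
If $S\preceq S'$, then $I\subset I'$ and $O\supset O'$, so $S'$ belongs to the same line of (\ref{eq:table}) as $S$ or to a later one. Together with (\ref{eq:Q}), this shows that $\tilde q$ preserves the order.

Apply Lemma \ref{lem:patch} with $V_S:=V_{\tilde q(S)}$ and $\varepsilon:=2\eta/\pi$. At $x_i$ only patterns with $I=\{i\}$ and $O=\Out$ have nonzero weight. At $x_j$ only patterns with $O=\{j\}$ do. Since $V_w(x_a)=-(K_a\cdot w)\partial_t$, the sum $\sum\chi_SV_S$ equals $\eta\partial_t$ at $x_i$ and $-\eta\partial_t$ at $x_j$. The term $\varepsilon t\partial_t$ cancels both values.
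\end{proof}

\subsection{Dimension Three}
The argument also covers $n=2$, where it recovers the absence of the bulk-point singularity proved in \cite{MSZ} from other hypotheses.

\begin{theorem}\label{thm:3d}
Let $n=2$ or $3$, and let $x$ be a nondegenerate bulk-point configuration. There is no traceless Landau tensor at $x$, and every conformal correlator is regular at $x$.
\end{theorem}
\begin{proof}
We use only the sets $J_a$. By Lemma \ref{lem:empty}, for small $r$ the set of all indices is not a pattern. If $n=2$, there are therefore no inner patterns.

If $n=3$, one of $\In$ and $\Out$ has two elements and the other has three. An inner pattern omits exactly one index, which belongs to the larger set. So distinct inner patterns are incomparable, and any map $q$ preserves the order. Since any four of the $u_a$ are independent, we can choose $q(S)$ with $u_a(q(S))=1$ for all $a\in S$.

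In both cases the result follows from Proposition \ref{prop:inner}, Proposition \ref{prop:duality}(2) and Theorem \ref{thm:landau}.
\end{proof}

\subsection{Dimension Four}
For $n=4$ inner patterns can be comparable, and we need further future sets. In $\R^4$ let $e:=(0,0,0,1)$ and
\begin{equation}
\begin{aligned}
b_3&:=(1,1,1,0),&b_4&:=(1,-1,-1,0),\\
b_5&:=(-1,1,-1,0),&b_6&:=(-1,-1,1,0).
\end{aligned}
\end{equation}
Then $\sum b_j=0$, $|b_j|^2=3$, and $\langle b_j,b_l\rangle=-1$ for $j\neq l$. Let $\In=\{1,2\}$ and $\Out=\{3,4,5,6\}$. For $\rho=(\rho_3,\dots,\rho_6)\in\R^4$ set
\begin{equation}
v_1:=e,\qquad v_2:=-e,\qquad v_j:=\frac{b_j/\sqrt3+\sinh\rho_j\ e}{\cosh\rho_j},\qquad E_j:=\cosh\rho_j .
\end{equation}
We have
\begin{equation}\label{eq:Lambda}
E_jK_j=\Lambda_j+(0,b_j/\sqrt3),\qquad\Lambda_j:=\tfrac12\big(\exp(\rho_j)K_1+\exp(-\rho_j)K_2\big).
\end{equation}
Summing over $j$ gives (\ref{eq:momentum}), and the $K_a$ span $\R^{1,4}$. Thus (\ref{eq:standard}) defines a nondegenerate bulk-point configuration $x(\rho)$.

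For $l\in\Out$ define
\begin{equation}
C_l:=\bigcap_{a\neq l}J_a,\qquad U_l:=J^+(C_l).
\end{equation}
The set $C_l$ is compact and contains the point $(0,-b_l/\sqrt3)$. In the rest of this subsection $j,j',l,l'$ denote the four elements of $\Out$ in any order.

\begin{lemma}\label{lem:separate}
If $\rho_j\neq\rho_{j'}$, then $U_l\cap U_{l'}\cap J_j\cap J_{j'}=\emptyset$.
\end{lemma}
\begin{proof}
Set
\begin{equation}\label{eq:P}
P_l:=\tfrac12(\Lambda_j+\Lambda_{j'})-(0,b_{l'}/\sqrt3)=\tfrac12(\Lambda_j+\Lambda_{j'})+\Lambda_{l'}-E_{l'}K_{l'},
\end{equation}
and define $P_{l'}$ by exchanging $l$ and $l'$. The first expression gives
\begin{equation}
P_l\cdot P_l=1-\cosh^2\tfrac12(\rho_j-\rho_{j'})<0,\qquad P_l+P_{l'}=E_jK_j+E_{j'}K_{j'} .
\end{equation}
In particular $P_l$ and $P_{l'}$ are future timelike. The second expression shows that $w\mapsto-P_l\cdot w$ is a positive combination of $u_1$, $u_2$ and $u_{l'}$.

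Suppose $z$ lies in the intersection. Choose $z_l\in C_l$ and $z_{l'}\in C_{l'}$ in its causal past. All three points lie in $J_1\cap J_2\cap J_j\cap J_{j'}$, where $|t|<\pi/2$. By (\ref{eq:monotone}),
\begin{equation}
-P_l\cdot Y(z)\ \geq\ -P_l\cdot Y(z_l)\ \geq\ 0,
\end{equation}
and the first inequality is strict unless $z=z_l$. The same holds for $l'$. On the other hand,
\begin{equation}
-(P_l+P_{l'})\cdot Y(z)=-E_ju_j(Y(z))-E_{j'}u_{j'}(Y(z))\leq0 .
\end{equation}
Hence $z=z_l=z_{l'}$ lies in $C_l\cap C_{l'}$, contradicting Lemma \ref{lem:empty}.
\end{proof}

\begin{theorem}\label{thm:4d}
Let $n=4$, and let $\rho_3,\dots,\rho_6$ be distinct numbers in $[-\frac3{10},\frac3{10}]$. There is a neighborhood of $x(\rho)$ in $\Conf_6(N)$ on which there are no traceless Landau tensors and every conformal correlator is regular.
\end{theorem}
\begin{proof}
Choose $r'$ so small that the intersections in Lemma \ref{lem:separate} remain empty when each set $U$ is replaced by $U^{2r'}$. Then choose $r\leq r'$ so small that, in addition to our standing requirement,
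\begin{equation}
\bigcap_aJ_a^{2r}=\emptyset,\qquad\bigcap_{a\neq l}J_a^{2r}\subset U_l^{r'}\quad\text{for all }l\in\Out .
\end{equation}
We use $r$-cutoffs for the $J_a$ and $r'$-cutoffs for the $U_l$. In a pattern $(I,O,L)$ we regard $L$ as a subset of $\Out$.

By these choices every inner pattern has $I=\{1,2\}$ and is of one of three types. We define $q$ accordingly:
\begin{equation*}
\begin{array}{lll}
\text{(a)}&O=\Out\setminus\{l\},\ \ l\in L:&q:=\big(\tfrac1{100},\,-b_l\big),\\[4pt]
\text{(b)}&O=\{j,j'\},\ \ L\cap\{l,l'\}=\emptyset:&q:=\big(\tfrac1{100},\,b_j+b_{j'}\big),\\[4pt]
\text{(c)}&O=\{j,j'\},\ \ L\cap\{l,l'\}=\{l\}:&q:=\big(\tfrac{11}{10},\,b_j+b_{j'}+\tfrac38(b_{l'}-b_l)\big).
\end{array}
\end{equation*}

We first check that $q$ preserves the order. Along $\preceq$, the set $O$ shrinks and $L$ grows. So $q$ can change only in passing from (a) to (c) with the same $l$, or from (b) to (c) with the same $O$. The two increments are
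\begin{equation}
\Big(\tfrac{109}{100},\ -\tfrac18(3b_l+5b_{l'})\Big)\qquad\text{and}\qquad\Big(\tfrac{109}{100},\ \tfrac38(b_{l'}-b_l)\Big).
\end{equation}
Both spatial parts have squared length $9/8<(109/100)^2$, so both increments are future timelike.

Next we check (\ref{eq:positive}). Since $\vec q\perp e$, we have $u_1(q)=u_2(q)=q^0>0$. For $a\in O$,
\begin{equation}
u_a(q)=\frac{\langle b_a,\vec q\,\rangle}{\sqrt3\cosh\rho_a}-q^0,
\end{equation}
and $\langle b_a,\vec q\,\rangle$ equals $1$, $2$ and $2$ in the three cases. Since $\sqrt3\cosh\frac3{10}<1.811<\frac{20}{11}$, all these numbers are positive.

The result now follows from Proposition \ref{prop:inner}, Proposition \ref{prop:duality}(2) and Theorem \ref{thm:landau}.
\end{proof}

By Example \ref{ex:diagram}, the configurations in Theorems \ref{thm:3d} and \ref{thm:4d} carry no Landau diagram with any number of vertices.

\begin{remark}\label{rem:sharp}
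The map $Y$ identifies $\{|t|<\pi/2\}$ conformally with the de Sitter quadric $Y\cdot Y=1$. Null geodesics become straight lines. Those with direction $K_i$ start at $x_i$, and those with direction $K_j$ end at $x_j$.

If a bulk-point configuration is degenerate, some point of the quadric is orthogonal to all the $K_a$. By (\ref{eq:momentum}) it is the vertex of a Landau diagram (cf.\ \cite[\S3.2]{DO1}). So for $n=3$, a bulk-point configuration carries a Landau diagram if and only if it is degenerate.

For $n=4$ the nondegenerate configuration $x(0)$ carries a Landau diagram (cf.\ \cite[Appendix C]{MSZ}). Its three vertices are $\sqrt{3/8}$ times
\begin{equation}
(0,\,-b_l-\tfrac13b_{l'}),\qquad(0,\,-b_{l'}-\tfrac13b_l),\qquad(\tfrac2{\sqrt3},\,b_j+b_{j'}).
\end{equation}
The vectors (\ref{eq:P}) are now null, and the three collisions are $K_1+K_2=K_{l'}+P_l$, $K_1+K_2=K_l+P_{l'}$ and $P_l+P_{l'}=K_j+K_{j'}$.
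\end{remark}

\subsection{Four-point Functions in Every Dimension}
Let $n\geq2$, and let $e,e'\in S^{n-1}$ be at distance $\vartheta\in(0,\pi/2]$. Consider
\begin{equation}\label{eq:four}
x_{1},x_2=(-\tau/2,\pm e),\qquad x_{3},x_4=(\tau/2,\pm e').
\end{equation}
As $\tau$ increases from $0$, the points cross light cones at $\tau=\vartheta$ and $\tau=\pi-\vartheta$. At $\tau=\pi$ they become null separated from a point of the bulk. No singularity occurs between the last two of these values.

\begin{proposition}
For $\pi-\vartheta<\tau<\pi$, every conformal correlator is regular at the configuration (\ref{eq:four}).
\end{proposition}
\begin{proof}
For $z=(t_0,y_0)$ and $p=\langle y_0,\cdot\rangle$, set
\begin{equation}
\Xi_z:=\big(1-p\cos(t-t_0)\big)\partial_t-\sin(t-t_0)\nabla p .
\end{equation}
This is a time translate of $V_{(1,-y_0)}$, and it vanishes at $z$. By (\ref{eq:V}) it is future timelike except where $p=\cos(t-t_0)$, that is, on the null geodesics through $z$. On each of these it equals $\sin^2(t-t_0)$ times the velocity. Its zeros lie on all of them.

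Hence $\Xi_z+\Xi_{z'}$ is everywhere timelike unless $z$ and $z'$ lie on a common null geodesic. This does not happen for $x_i$ and $x_j$ with $i\in\{1,2\}$ and $j\in\{3,4\}$, because $\cos\tau<-\cos\vartheta$. All these fields are periodic in $t$, so for large $R$
\begin{equation}
\tfrac\tau2\partial_t-R\,\Xi_{x_i}\ \leq\ -\tfrac\tau2\partial_t+R\,\Xi_{x_j}.
\end{equation}

Use the sets $J_i=J^+(x_i)$ and $J_j=J^-(x_j)$. We have $t\geq(\pi-\tau)/2$ on $J_1\cap J_2$ and $t\leq(\tau-\pi)/2$ on $J_3\cap J_4$, so for small $r$ there are no inner patterns. Define $V_S$ by (\ref{eq:table}), with the two fields above in place of $Q_i$ and $Q_j$, and with $\partial_t$ in place of $e_0$. For large $R'$ this map preserves the order.

Each $x_i$ lies in $J_3\cap J_4$. As in Proposition \ref{prop:inner}, Lemma \ref{lem:patch} with $\varepsilon=1$ therefore gives a conformal Wick field vanishing at the four points. Apply Proposition \ref{prop:duality}(2) and Theorem \ref{thm:landau}.
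\end{proof}

\appendix
\section{Results from Functional Analysis}\label{app}

\begin{proposition}\label{prop:KM}
Let $U$ be an open subset of a complex Fr\'echet space, and let $F:U\to\C$ be holomorphic along every holomorphic curve in $U$. Then $F$ is smooth, and its derivative at each point is complex linear.
\end{proposition}
\begin{proof}
See \cite[Theorem 7.19]{KM}.
\end{proof}

\begin{proposition}\label{prop:HB}
Let $C$ be a nonempty open convex subset of a real Banach space, and let $E$ be a linear subspace disjoint from $C$. There is a continuous linear functional which vanishes on $E$ and is positive on $C$.
\end{proposition}
\begin{proof}
This is the Hahn--Banach separation theorem \cite[Theorem 3.4(a)]{Rudin}, since a functional which is bounded on one side on $E$ vanishes there.
\end{proof}

\end{document}
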